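\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theoremain}{Main Theorem}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\tw}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\toral}{\mathcal{R}_{\T^d}}

\title[Twisted cocycle for IETs: Polygons and Lyapunov spectrum]{Twisted cocycle for interval exchange transformations: Polygons and Lyapunov spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rajabzadeh and Safaee proved that the twisted cocycle over the toral Zorich renormalization has a symmetric Lyapunov spectrum with at least $\kappa+1$ zero exponents, where $\kappa$ is the number of singularities. We give a short elementary proof of their theorem. A Rauzy move acts by cutting and pasting on planar polygons whose sides are paired by isometries. Under this action the translation parts of the isometries follow the twisted cocycle, and the sides follow its dual. Both assertions then come from counting dimensions in the Oseledets filtrations. The argument uses no invariant form and no block decomposition, and it gives the symmetry for every invariant measure that projects to the Zorich measure.
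\end{abstract}

\maketitle

\section{Introduction}

An interval exchange transformation (IET) cuts an interval into $d$ pieces and rearranges them by translations. Such maps arise as return maps of flows on translation surfaces, and their statistical properties are governed by linear cocycles over renormalization. The basic example is the Zorich cocycle, whose Lyapunov exponents measure the deviation of ergodic averages \cite{Zor96,Zor97,For02,AV07}. Its spectrum is symmetric, and $\kappa-1$ of its exponents vanish for topological reasons.

For exponential Birkhoff sums, the corresponding object is the twisted (or spectral) cocycle $\tw$ of Bufetov and Solomyak \cite{BS18,BS20}. It takes values in $\mathrm{GL}(d,\C)$ and depends on a twist parameter $\zeta\in\T^d$, which is itself moved by the Zorich cocycle. Forni \cite{For22} constructed a cohomological version over the Teichm\"uller flow. These cocycles are central to the study of quantitative weak mixing, see also \cite{AFS23}. Rajabzadeh and Safaee showed that the top exponent of $\tw$ is positive in genus $g>1$ \cite{RS23}. In \cite{RS25} they proved that the spectrum is symmetric and has at least $\kappa+1$ zeros. The invariant section found there also gives a zero exponent for substitutions \cite{Sol26}.

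This paper gives a new proof of the main theorem of \cite{RS25}, in the following form. The notation is recalled in Section~\ref{sec:prelim}.

\begin{theoremain}
Let $\mathfrak R$ be the Rauzy class of an irreducible permutation on $d>1$ letters, with genus $g$ and $\kappa$ singularities. Let $\mu$ be an invariant probability measure of the toral Zorich map that projects to the Zorich measure $\mu_Z$. Then the following hold $\mu$-almost everywhere.
\begin{enumerate}
\item The cocycles $\tw$ and $(\tw^*)^{-1}$ have the same Lyapunov spectrum, and this spectrum is symmetric about zero.
\item If $\mu$ is carried by $\{\zeta\in\T^{2g}_\pi\setminus\{0\}\}$, in particular if $\mu=\sum_{\pi\in\mathfrak R}\mu_Z|_{\Delta_\pi}\times m_{\T^{2g}_\pi}$, then the spectrum has the form
\begin{equation}\label{eq:spectrum}
\chi_1\geq\cdots\geq\chi_{g-1}\geq\underbrace{0=\cdots=0}_{\kappa+1}\geq-\chi_{g-1}\geq\cdots\geq-\chi_1 .
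\end{equation}
\end{enumerate}
\end{theoremain}

As in \cite{RS25}, the inequalities in \eqref{eq:spectrum} are not claimed to be strict. The proof in \cite{RS25} has the standing assumption that $\zeta$ is a nonzero point of $\T^{2g}_\pi$. Part (2) keeps this assumption, while part (1) does not need it. When $g=1$ we have $d=\kappa+1$, and we recover the corollary drawn there.

\begin{corollary}
In genus one, and in particular for permutations of rotation type, all exponents of $\tw$ vanish for the measures in part (2).
\end{corollary}

We now describe the argument and compare it with that of \cite{RS25}, the only other proof we know of. That proof constructs one covariant section for each singularity, and a twisted version $\Omega_{\pi,\zeta}$ of Veech's matrix. It checks their invariance by computation and finds the kernel of $\Omega_{\pi,\zeta}$ by induction. The symmetry then comes from a symplectic form on the realification of a subquotient bundle. The zero exponents come from a log-integrable conjugation to block triangular form.

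We replace these constructions by a single one. Take Veech's polygon, let its paired sides differ by the rotations prescribed by $\zeta$, and allow it to be open at the left end. Such a polygon has a vector $v$ of sides and a vector $f$ of translation parts of the pairing maps. We use three facts.
\begin{enumerate}
\item[(a)] A Rauzy move fixes the leftmost top vertex, multiplies $f$ by $\tw$, and multiplies $v$ by $(\tw^*)^{-1}$.
\item[(b)] If $f=0$, the move preserves the largest modulus of a vertex.
\item[(c)] For $\zeta\in\T^{2g}_\pi$, the polygons with $f=0$ form a space of dimension $\kappa$.
\end{enumerate}
By (a) and (b), $\tw$ contracts at least as many directions as its dual, at every rate. Since $|\det\tw|=1$, this one inequality forces the symmetry. Facts (b) and (c) give $\kappa$ zero exponents, and parity gives one more.

Several ingredients have earlier sources. The description of a Rauzy move by cutting and pasting is classical for translation surfaces \cite{Vee82,Via08}. Polygons glued by isometries are the usual coordinates for flat cone surfaces \cite{Vee93,Thu98,GP16}. With positive slopes in place of rotations, the rule for $v$ is the rule for the lengths of an affine IET \cite{MMY10}. Peres and Rodrigues \cite{PR19} use the toral Rauzy cocycle to follow the rotation angles of piecewise isometries. From \cite{RS25} we take the vector $s_\zeta$, the phases in Lemma~\ref{lem:dim}, and the idea of relating $\tw$ to its dual by a linear map whose kernel comes from the singularities. The Appendix gives the precise relation. No result of \cite{RS25} is used in the proof.

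\section{Preliminaries}\label{sec:prelim}

This section fixes notation, which follows \cite{RS25}, and states the classical results we need. Vectors carry the maximum norm, and $\e(x):=\exp(2\pi ix)$.

\subsection{IETs and translation surfaces}

Let $\A$ be an alphabet with $d>1$ letters. A permutation $\pi=(\pi_t,\pi_b)$ is a pair of bijections $\A\to\{1,\dots,d\}$, viewed as a top row and a bottom row of letters. It is \emph{irreducible} if, for each $1\le k<d$, the first $k$ letters of the two rows form different sets. In that case the last letters $\alpha_t$ and $\alpha_b$ of the two rows are distinct. An IET is given by $\pi$ and a length vector $\lambda$ in the open unit simplex $\Delta\subset\R^\A$. We write $\Delta_\pi=\Delta\times\{\pi\}$.

Veech's matrix $\Omega_\pi$ is defined by
\begin{equation}\label{eq:Omega}
(\Omega_\pi\eta)_\alpha=\sum_{\pi_b(\beta)<\pi_b(\alpha)}\eta_\beta-\sum_{\pi_t(\beta)<\pi_t(\alpha)}\eta_\beta ,
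\end{equation}
and $H(\pi):=\Omega_\pi\R^\A$. The translation surfaces that suspend the IET have genus $g\geq1$ and $\kappa$ singularities, marked points included. By \cite{Vee82} (see also \cite{Via08}),
\begin{equation}\label{eq:dim}
\dim H(\pi)=2g,\qquad d=2g+\kappa-1 .
\end{equation}
We denote by $\T^{2g}_\pi$ the image of $H(\pi)$ in $\T^d=\R^\A/\mathbb Z^\A$.

\subsection{Rauzy--Veech and Zorich renormalizations}

The pair $(\lambda,\pi)$ has \emph{top type} if $\lambda_{\alpha_t}>\lambda_{\alpha_b}$, and \emph{bottom type} if $\lambda_{\alpha_b}>\lambda_{\alpha_t}$. Of these two letters, the one with the greater length is the \emph{winner} $w$ and the other is the \emph{loser} $\ell$. A \emph{Rauzy move} replaces $\lambda_w$ by $\lambda_w-\lambda_\ell$. In the row ending with $\ell$, it moves $\ell$ to the place just after $w$, and it leaves the other row unchanged. The matrix of the move is $B^R=I+E_{\ell w}$, where the $E_{\alpha\beta}$ are the matrix units. A superscript $(1)$ marks an object after one move.

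The permutations reached from $\pi$ by such moves form its Rauzy class $\mathfrak R$. They are irreducible and have the same $g$ and $\kappa$, and $B^RH(\pi)=H(\pi^{(1)})$. The Zorich map $\mathcal R_Z$ on $\Delta\times\mathfrak R$ performs a maximal run of moves of one type and then rescales $\lambda$. Its matrix $B^Z$ is the product of the matrices $B^R$ along the run, with later moves on the left.

\begin{thm}[Zorich \cite{Zor96}]\label{thm:Zorich}
The map $\mathcal R_Z$ has a unique absolutely continuous invariant probability measure $\mu_Z$, and $\log\|B^Z\|\in L^1(\mu_Z)$.
\end{thm}

\subsection{Toral and twisted cocycles}

For $\zeta\in\T^d$ put $z_\alpha=\e(\zeta_\alpha)$. A Rauzy move sends $\zeta$ to $\zeta^{(1)}=B^R\zeta$, and its twisted matrix is
\[
\tw^R=\begin{cases}
I+z_{\alpha_b}E_{\alpha_b\alpha_t}&\text{(top type)},\\
I+E_{\alpha_t\alpha_b}+(z_{\alpha_b}-1)E_{\alpha_t\alpha_t}&\text{(bottom type)}.
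\end{cases}
\]
We write this out in coordinates, listing only those that change. For both types,
\begin{equation}\label{eq:f-rule}
z^{(1)}_\ell=z_{\alpha_b}z_{\alpha_t},\qquad (\tw^Rf)_\ell=f_{\alpha_b}+z_{\alpha_b}f_{\alpha_t}.
\end{equation}
The vector $v'=((\tw^R)^*)^{-1}v$ is given by
\begin{equation}\label{eq:v-rule}
\begin{aligned}
&v'_{\alpha_t}=v_{\alpha_t}-\bar z_{\alpha_b}v_{\alpha_b}&&\text{(top type)},\\
&v'_{\alpha_t}=z_{\alpha_b}v_{\alpha_t},\quad v'_{\alpha_b}=v_{\alpha_b}-z_{\alpha_b}v_{\alpha_t}&&\text{(bottom type)}.
\end{aligned}
\end{equation}

The \emph{toral Zorich map} is $\toral(\lambda,\pi,\zeta)=(\mathcal R_Z(\lambda,\pi),B^Z\zeta)$. The \emph{twisted cocycle} $\tw$ over $\toral$ is the product of the matrices $\tw^R$ along one Zorich step, and $\tw_n$ is the product along $n$ steps.

\medskip
\noindent\textbf{Invariant measures.}
Four kinds of $\toral$-invariant measures are considered in \cite{RS25}. All project to $\mu_Z$. Their fiber measure is the Haar measure $m_{\T^{2g}_\pi}$ or $m_{\T^d}$, or the uniform measure on the nonzero $k$-torsion points of $\T^{2g}_\pi$ or of $\T^d$. Part (1) of the Main Theorem covers all four. Part (2) covers the two that live on $\T^{2g}_\pi$. A remark in \cite{RS25} asserts the count $\kappa+1$ for the other two as well, and we do not claim this when $\kappa>1$. In genus one it would contradict the positivity of the top exponent for $\mu_Z\times m_{\T^d}$, stated at the end of \cite[Section 4]{RS25}.

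\medskip
\noindent\textbf{Lyapunov exponents.}
We use the one-sided multiplicative ergodic theorem, which does not require ergodicity.

\begin{thm}[Oseledets \cite{Ose68}, see also \cite{Rue79}]\label{thm:Oseledets}
Let $A$ be a measurable $\mathrm{GL}(d,\C)$-valued cocycle over a probability preserving map, with $\log^+\|A^{\pm1}\|$ integrable. At almost every point, the singular values $\sigma_1\geq\dots\geq\sigma_d$ of the products $A_n$ have finite growth rates $\theta_j=\lim\frac1n\log\sigma_j(A_n)$. Moreover, $\lim\frac1n\log\|A_nu\|\in[-\infty,\infty)$ exists for every $u\in\C^d$. For each real $r$, the vectors for which this limit is at most $r$ form a subspace of dimension $\#\{j:\theta_j\leq r\}$.
\end{thm}

Each $\tw^R$ has determinant of modulus one, and its entries are bounded in modulus by those of $B^R$. Hence $|\det\tw|=1$ and, in the Euclidean operator norm, $\|\tw\|\le\|B^Z\|$ and $\|\tw^{-1}\|\le\|B^Z\|^{d-1}$. By Theorem~\ref{thm:Zorich}, Theorem~\ref{thm:Oseledets} applies to $\tw$ and to $(\tw^*)^{-1}$ for every invariant measure that projects to $\mu_Z$.

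\section{Invariant structures}\label{sec:polygons}

In this section we prove facts (a), (b) and (c) of the Introduction.

\subsection{Polygons and Rauzy moves}

\begin{definition}
A \emph{polygon} over $(\pi,\zeta)$ is a tuple of complex numbers
\[
P=(p_0,\dots,p_d;\ q_0,\dots,q_d),\qquad p_d=q_d,
\]
such that for each letter $\alpha$, with $j=\pi_t(\alpha)$ and $k=\pi_b(\alpha)$,
\[
p_j-p_{j-1}=z_\alpha(q_k-q_{k-1}).
\]
The ordered pairs $(p_{j-1},p_j)$ and $(q_{k-1},q_k)$ are the \emph{top side} and the \emph{bottom side} of $\alpha$.
\end{definition}

Sides may cross or have length zero, and we do not require $p_0=q_0$. The condition on $\alpha$ says that its bottom side is carried to its top side by an isometry
\[
G_\alpha(u)=z_\alpha u+f_\alpha ,
\]
where $f_\alpha=p_j-z_\alpha q_k=p_{j-1}-z_\alpha q_{k-1}$. Put $v_\alpha=p_j-p_{j-1}$. The vectors $v(P)=(v_\alpha)$ and $f(P)=(f_\alpha)$ depend linearly on $P$. The data $p_0\in\C$ and $v\in\C^\A$ can be chosen freely, and they determine $P$.

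Let $\|P\|$ be the largest modulus of a vertex, and let $s_\zeta=(1-z_\alpha)_{\alpha\in\A}$. Each vertex is joined to $p_0$ by at most $2d$ sides, each of length at most $\|v(P)\|$. Also $f_\alpha-p_0(1-z_\alpha)=(p_j-p_0)-z_\alpha(q_k-p_0)$. Therefore
\begin{equation}\label{eq:bounds}
\tfrac12\|v(P)\|\le\|P\|\le|p_0|+2d\,\|v(P)\|,\qquad
\|f(P)-p_0s_\zeta\|\le4d\,\|v(P)\|.
\end{equation}

\begin{prop}[Cutting and pasting]\label{prop:move}
Consider a Rauzy move from $(\pi,\zeta)$ to $(\pi^{(1)},\zeta^{(1)})$. For each polygon $P$ over $(\pi,\zeta)$ there is a polygon $P^{(1)}$ over $(\pi^{(1)},\zeta^{(1)})$, with the same vertex $p_0$, such that
\[
f(P^{(1)})=\tw^Rf(P),\qquad v(P^{(1)})=((\tw^R)^*)^{-1}v(P).
\]
If $f(P)=0$, then $\|P^{(1)}\|=\|P\|$.
\end{prop}

\begin{proof}
We cut off the triangle $p_{d-1}p_dq_{d-1}$ and paste it to the other side labelled by the winner.

\smallskip
\noindent\textbf{Top operation.} Let $k=\pi_b(\alpha_t)<d$ and $a=G_{\alpha_t}^{-1}(q_{d-1})$, and set
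\[
P^{(1)}=(p_0,\dots,p_{d-1},q_{d-1};\ q_0,\dots,q_{k-1},a,q_k,\dots,q_{d-1}).
\]
The new sides of $\alpha_t$ and of $\alpha_b$ are paired by
\begin{gather*}
(q_{k-1},a)\xrightarrow{G_{\alpha_t}}(p_{d-1},q_{d-1}),\\
(a,q_k)\xrightarrow{G_{\alpha_t}}(q_{d-1},q_d)\xrightarrow{G_{\alpha_b}}\text{top side of }\alpha_b .
\end{gather*}
The only top side that changes is that of $\alpha_t$. Its new vector is $q_{d-1}-p_{d-1}=v_{\alpha_t}-\bar z_{\alpha_b}v_{\alpha_b}$.

\smallskip
\noindent\textbf{Bottom operation.} Let $k=\pi_t(\alpha_b)<d$ and $a=G_{\alpha_b}(p_{d-1})$, and set
\[
P^{(1)}=(p_0,\dots,p_{k-1},a,p_k,\dots,p_{d-1};\ q_0,\dots,q_{d-1},p_{d-1}).
\]
The new sides of $\alpha_b$ and of $\alpha_t$ are paired by
\begin{gather*}
(q_{d-1},p_{d-1})\xrightarrow{G_{\alpha_b}}(p_{k-1},a),\\
\text{bottom side of }\alpha_t\xrightarrow{G_{\alpha_t}}(p_{d-1},p_d)\xrightarrow{G_{\alpha_b}}(a,p_k).
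\end{gather*}
The new top sides of $\alpha_t$ and $\alpha_b$ have vectors $p_k-a=z_{\alpha_b}v_{\alpha_t}$ and $a-p_{k-1}=v_{\alpha_b}-z_{\alpha_b}v_{\alpha_t}$.

\smallskip
In both cases all other letters keep their two sides. So the only pairing map that changes is that of the loser, which becomes
\[
G_{\alpha_b}\circ G_{\alpha_t}(u)=z_{\alpha_b}z_{\alpha_t}u+(f_{\alpha_b}+z_{\alpha_b}f_{\alpha_t}).
\]
By \eqref{eq:f-rule}, $P^{(1)}$ is a polygon over $(\pi^{(1)},\zeta^{(1)})$ and $f(P^{(1)})=\tw^Rf(P)$. The side vectors found above are those of \eqref{eq:v-rule}.

Finally, if $f(P)=0$, then every $G_\alpha$ is a rotation about the origin. The added vertex $a$ then has the same modulus as $q_{d-1}$ or $p_{d-1}$. The removed vertex $p_d=q_d$ has the same modulus as $q_{\pi_b(\alpha_t)}$, which is kept. Hence $\|P^{(1)}\|=\|P\|$.
\end{proof}

\subsection{Centered polygons}

Call a polygon $P$ \emph{centered} if $f(P)=0$. Let $F(\pi,\zeta)$ be the vector space of centered polygons over $(\pi,\zeta)$. It is defined by the equations
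\begin{equation}\label{eq:centered}
p_d=q_d,\qquad p_j=z_\alpha q_k,\qquad p_{j-1}=z_\alpha q_{k-1},
\end{equation}
where $\alpha$ runs over $\A$, $j=\pi_t(\alpha)$ and $k=\pi_b(\alpha)$.

\begin{lemma}\label{lem:dim}
If $\zeta\in\T^{2g}_\pi$, then $\dim_\C F(\pi,\zeta)=\kappa$.
\end{lemma}

\begin{proof}
A polygon over $(\pi,0)$ has the same side vectors in both rows. So $p_0=q_0$, and $f=-\Omega_\pi v$ by \eqref{eq:Omega}. It follows that $F(\pi,0)\cong\C\oplus\ker_\C\Omega_\pi$, which has dimension $1+d-2g=\kappa$ by \eqref{eq:dim}.

In general, lift $\zeta$ to $H(\pi)$ and write $\zeta=-\Omega_\pi\eta$ with $\eta\in\R^\A$. Let $(x_0,\dots,x_d;y_0,\dots,y_d)$ be the polygon over $(\pi,0)$ with $x_0=0$ and side vector $\eta$. Its vertices are real and its vector $f$ equals $\zeta$. Thus
\[
x_d=y_d,\qquad x_j-y_k=x_{j-1}-y_{k-1}=\zeta_\alpha .
\]
The substitution $p_m=\e(x_m)p'_m$, $q_m=\e(y_m)q'_m$ therefore turns \eqref{eq:centered} into the equations of $F(\pi,0)$.
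\end{proof}

\section{Proof of Main Theorem}

Fix a point $(\lambda,\pi,\zeta)$ at which the conclusions of Theorem~\ref{thm:Oseledets} hold for both cocycles. Let $\zeta_n$ be its twist parameter after $n$ Zorich steps, and let $\theta_1\ge\dots\ge\theta_d$ be the exponents of $\tw$. Their sum is zero, because $|\det\tw|=1$. The singular values of $(\tw_n^*)^{-1}$ are the reciprocals of those of $\tw_n$, so the dual cocycle has exponents $-\theta_d\geq\dots\geq-\theta_1$. Let $U_r$ and $V_r$ be the spaces of vectors with exponent at most $r$ under $\tw$ and $(\tw^*)^{-1}$, respectively. Then
\begin{equation}\label{eq:count}
\dim U_r=\#\{j:\theta_j\le r\},\qquad\dim V_r=\#\{j:\theta_j\ge-r\}.
\end{equation}

Given a polygon $P$ over $(\pi,\zeta)$, apply Proposition~\ref{prop:move} along $n$ Zorich steps. We obtain a polygon $P_n$ with the same vertex $p_0$ and with
\[
v(P_n)=(\tw_n^*)^{-1}v(P),\qquad f(P_n)=\tw_nf(P).
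\]
If $P$ is centered, then so is every $P_n$, and $\|P_n\|=\|P\|\le|p_0|+2d\|v(P_n)\|$ by \eqref{eq:bounds}. Consequently,
\begin{equation}\label{eq:rigid}
\text{if $P$ is centered, $p_0=0$ and $v(P_n)\to0$, then $P=0$.}
\end{equation}

\medskip
\noindent\textbf{Symmetry.}
Let $r<0$. For $v\in V_r$, let $P$ be the polygon with $p_0=0$ and $v(P)=v$. By \eqref{eq:bounds},
\[
\|\tw_nf(P)\|\le4d\,\|(\tw_n^*)^{-1}v\| ,
\]
so $f(P)\in U_r$. If $f(P)=0$, then $v=0$ by \eqref{eq:rigid}. Thus $v\mapsto f(P)$ is a linear injection of $V_r$ into $U_r$.

Suppose that $\theta_j>0$ and take $r=-\theta_j$. Then $\dim U_r\ge\dim V_r\ge j$, and \eqref{eq:count} gives $\theta_{d+1-j}\le-\theta_j$. Hence
\[
\theta_j+\theta_{d+1-j}\le0
\]
whenever one of the two terms is positive. The inequality is trivial when neither is, so it holds for all $j$. The left-hand sides add up to $2\sum_j\theta_j=0$, so each of them vanishes. The spectrum of $\tw$ is therefore symmetric, and it equals that of $(\tw^*)^{-1}$. This proves part (1).

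\medskip
\noindent\textbf{Zero exponents.}
Assume now that $\zeta\in\T^{2g}_\pi\setminus\{0\}$ almost everywhere, so that $s_\zeta\ne0$. By Poincar\'e recurrence to the sets $\{\|s_\zeta\|\ge1/m\}$, $m\geq1$, we may assume that $s_{\zeta_n}$ does not tend to zero. Put $V_-=\bigcup_{r<0}V_r$. By \eqref{eq:count}, the number of zero exponents is $\dim V_0/V_-$.

Let $P$ be centered. Then $\|v(P_n)\|\le2\|P_n\|=2\|P\|$, so $v(P)\in V_0$. If $v(P)\in V_-$, then \eqref{eq:bounds} and $f(P_n)=0$ give
\[
|p_0|\,\|s_{\zeta_n}\|\le4d\,\|v(P_n)\|\longrightarrow0 .
\]
This forces $p_0=0$, and then $P=0$ by \eqref{eq:rigid}. Thus $P\mapsto v(P)$ induces a linear injection of $F(\pi,\zeta)$ into $V_0/V_-$. By Lemma~\ref{lem:dim}, at least $\kappa$ exponents vanish.

By the symmetry, the number of zero exponents has the parity of $d=2g+\kappa-1$. It therefore cannot equal $\kappa$, and it is at least $\kappa+1$. This proves \eqref{eq:spectrum}. \qed

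\section{Appendix}

We explain how the matrices of \cite{RS25} appear in terms of polygons. Nothing here is needed for the proof. Those matrices can be written as
\[
(\Omega_{\pi,\zeta}v)_\alpha=\sum_{\pi_t(\beta)<\pi_t(\alpha)}v_\beta-z_\alpha\sum_{\pi_b(\beta)<\pi_b(\alpha)}\bar z_\beta v_\beta .
\]
The polygon with $p_0=0$ and side vector $v$ has $q_0=\sum_\beta(1-\bar z_\beta)v_\beta=s_\zeta^*v$. Hence $f=M_{\pi,\zeta}v$, where
\[
M_{\pi,\zeta}=\Omega_{\pi,\zeta}-z\,s_\zeta^*
\]
and $z$ is the column vector $(z_\alpha)$. Proposition~\ref{prop:move} now gives
\[
\tw^R\,M_{\pi,\zeta}\,(\tw^R)^*=M_{\pi^{(1)},\zeta^{(1)}}
\]
on all of $\C^\A$ and for every $\zeta\in\T^d$. This is an analogue of the invariant pairing for the Magnus representation of the mapping class group \cite{Mor93}. The matrices $M_{\pi,\zeta}$ and $\Omega_{\pi,\zeta}$ agree on $s_\zeta^\perp$, which corresponds to the closed polygons, those with $p_0=q_0$. This explains why the invariance of $\Omega_{\pi,\zeta}$ in \cite{RS25} is restricted to that hyperplane. The invariant section $s_\zeta$ is the vector $f$ of the polygon with all vertices equal to $1$.

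\end{document}
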